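\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\hk}{hk}
\newcommand{\sRep}{\mathbf{Rep}}
\newcommand{\sCh}{\mathbf{Ch}}
\newcommand{\ds}{/\!\!/}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\X}{\mathbf{x}}
\newcommand{\Y}{\mathbf{y}}
\newcommand{\Z}{\mathbf{z}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
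\newcommand{\bla}{{\boldsymbol{\lambda}}}
\newcommand{\T}{\mathsf{T}}

\title[E-Polynomials of $\GL_n\rtimes\langle\sigma\rangle$-Character Varieties]
{E-Polynomials of Generic $\GL_n\rtimes\langle\sigma\rangle$-Character Varieties:
A Short Proof in the Unbranched Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shu computed the E-polynomials of the $\GL_n\rtimes\langle\sigma\rangle$-character
varieties attached to an unbranched double covering and a strongly generic tuple of
semi-simple conjugacy classes. We give a short proof of this formula, valid for every
generic tuple. The character table of $\GL_n(q)$ is not assumed: the characters that
are needed are constructed and evaluated by counting stable subspaces. The number of
points is then a coefficient of a finite product indexed by the characters of
$\Fq^{\ast}$, and this product is determined by squaring it.
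\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

All Macdonald polynomials below are the modified ones, unless we say otherwise.

\subsection{Background}
Hausel and Rodriguez-Villegas \cite{HRV} showed that the E-polynomial of a character
variety can be found from a character sum over $\GL_n(q)$, by way of a theorem of Katz.
With Letellier \cite{HLR}, they treated punctured surfaces and wrote the answer in terms
of Macdonald polynomials. Shu carried this method over to the non-connected group
$\GL_n\rtimes\langle\sigma\rangle$, first for branched double coverings \cite{ShuB}
and then for unbranched ones \cite{ShuU}. The subject of this article is the main
theorem of \cite{ShuU}.

\subsection{$\GL_n\langle\sigma\rangle$-Character Varieties}
Fix positive integers $n$, $g$, $k$, an exterior involution $\sigma$ of $\GL_n$, and
semi-simple conjugacy classes $\cC=(C_1,\dots,C_k)$ of $\GL_n(\mathbb{C})$. Let
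$\Rep_{\cC}\subset\GL_n^{2g}\times\prod_jC_j$ be the variety of solutions of
\begin{equation}\label{eq-rel}
A_1\sigma(B_1)A_1^{-1}B_1^{-1}\prod_{i=2}^g[A_i,B_i]\prod_{j=1}^kX_j=1.
\end{equation}
An element $h\in\GL_n$ sends $A_1$ to $hA_1\sigma(h)^{-1}$ and conjugates the other
matrices. The character variety is $\Ch_{\cC}:=\Rep_{\cC}\ds\GL_n$. Geometrically, $g$
is the genus of a surface with $k$ punctures, and $A_1\sigma$ is the monodromy along
the one generator that does not lift to a loop in a given unbranched double covering.

We have $\sigma(h)=J(h^{\T})^{-1}J^{-1}$ for some $J\in\GL_n$, and the change of
variable $A_1\mapsto A_1J$ removes $J$ from both the equation and the action. So from
now on
\[
\sigma(h)=(h^{\T})^{-1}.
\]

Let $a_{j,1},\dots,a_{j,l_j}$ be the distinct eigenvalues of $C_j$, ordered so that
their multiplicities form a partition $\mu_j=(\mu_{j,r})_r$ of $n$. Put
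$\bmu=(\mu_{j,r})_{j,r}$. A family $\alpha=(\alpha_{j,r})_{j,r}$ of non-negative
integers has \emph{rank} $M$ if $\sum_r\alpha_{j,r}=M$ for every $j$. Write
$a^{\alpha}=\prod_{j,r}a_{j,r}^{\alpha_{j,r}}$. The tuple $\cC$ is \emph{generic} if
\begin{equation}\label{eq-gen}
a^{\alpha}\ne a^{\beta}\quad\text{whenever $\alpha$ and $\beta$ have the same rank
$M\ge1$ and $\alpha+\beta\le\bmu$,}
\end{equation}
the inequality being taken entry by entry. It is \emph{strongly generic} if also
$a^{\alpha}\ne-a^{\beta}$ for these pairs. These are the conditions of
\cite[\S4.2]{ShuU}, with two disjoint sets of eigenvalues recorded by their
multiplicities. They make sense over any field that contains the eigenvalues. Finally,
put
\[
d:=(2g-2)n^2+\sum_{j=1}^k\dim C_j,\qquad\text{where}\quad
\dim C_j=n^2-\sum_r\mu_{j,r}^2.
\]
This integer is even.

\subsection{The Generating Series}
Let $\cP$ be the set of partitions, and let $H_{\lambda}(\Z;z,w)$ be the Macdonald
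polynomial of $\lambda\in\cP$. A box $b$ of $\lambda$ has hook length
$\hk(b)=\arm(b)+\leg(b)+1$. Put
\[
N_{\lambda}(u,z,w)=\prod_{b\in\lambda}
(z^{\arm(b)+1}-uw^{\leg(b)})(z^{\arm(b)}-u^{-1}w^{\leg(b)+1}),
\]
and let $\tilde N_{\lambda}(u,z,w)$ be the same product over the boxes of even hook
length. The argument $u$ is omitted when it equals $1$. The series of \cite{ShuU}, in
$k$ sets of variables $\Z_1,\dots,\Z_k$, are
\begin{align*}
\Omega_{\bullet}(z,w)&=\sum_{\lambda\in\cP}
\frac{N_{\lambda}(zw,z^2,w^2)^{g-1}\tilde N_{\lambda}(zw,z^2,w^2)}
{\tilde N_{\lambda}(z^2,w^2)}\prod_{j=1}^kH_{\lambda}(\Z_j;z^2,w^2),\\
\Omega_{\ast}(z,w)&=\sum_{\lambda\in\cP}
\frac{N_{\lambda}(zw,z^2,w^2)^{2g-1}}{N_{\lambda}(z^2,w^2)}
\prod_{j=1}^kH_{\lambda}(\Z_j;z^2,w^2)^2.
\end{align*}
Pairing with complete symmetric functions under the Hall inner product gives
\[
\mathbb{H}_{\bmu}(z,w):=\Big\langle\frac{\Omega_{\bullet}(z,w)^2}{\Omega_{\ast}(z,w)},
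\prod_{j=1}^kh_{\mu_j}(\Z_j)\Big\rangle.
\]
Only the specialisation $(z,w)=(\sqrt q,1/\sqrt q)$ concerns us. There $zw=1$, and the
two series become
\begin{equation}\label{eq-Omega}
\Omega_{\bullet}=\sum_{\lambda\in\cP}\Omega_{\lambda},\qquad
\Omega_{\ast}=\sum_{\lambda\in\cP}\Omega_{\lambda}^2,\qquad
\Omega_{\lambda}:=N_{\lambda}(q,q^{-1})^{g-1}\prod_{j=1}^kH_{\lambda}(\Z_j;q,q^{-1}).
\end{equation}

\subsection{Main Theorem}
The E-polynomial of a complex variety is the value at $t=-1$ of its compactly supported
mixed Hodge polynomial $H_c(x,y,t)$.

\begin{Thm}\label{Thm-main}
If $\cC$ is generic, then the E-polynomial of $\Ch_{\cC}$ depends only on $q=xy$, and
\[
E(\Ch_{\cC};q)=q^{d/2}\,\mathbb{H}_{\bmu}\Big(\sqrt q,\frac1{\sqrt q}\Big).
\]
\end{Thm}

\begin{Cor}\label{Cor-dual}
If $\cC$ is generic, then $E(\Ch_{\cC};q)=q^dE(\Ch_{\cC};q^{-1})$ and
$\dim\Ch_{\cC}=d$.
\end{Cor}

For strongly generic tuples, the formula and the symmetry are
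\cite[Theorems 1.5 and 1.6]{ShuU}; the dimension was computed in \cite{ShuN}. The
underlying point count \cite[Theorem 6.4.1]{ShuU} is worded for generic tuples, but its
proof rests on two lemmas that assume strong genericity. We obtain the count for all
generic tuples (Proposition~\ref{Prop-model} and Theorem~\ref{Thm-count}).

For example, take $n=2$, $g=k=1$ and $C_1$ the class of $\diag(a,b)$. Genericity means
$a\ne b$, so $b=-a$ is allowed. The part of $\Omega_{\bullet}^2/\Omega_{\ast}$ of
degree $2$ is $2\Omega_{(2)}+2\Omega_{(1^2)}$, and so
\[
E(\Ch_{\cC};q)=2q\big((1+q)+(1+q^{-1})\big)=2(q+1)^2.
\]

The proof in \cite{ShuU} starts from the classification of all $\sigma$-stable
irreducible characters of $\GL_n(q)$. These are expanded in Deligne--Lusztig
characters, evaluated by Green functions and sorted by type. The sum over each type is
found by a M\"obius inversion taken from \cite{ShuB}, and the types are reassembled
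with identities for Hall--Littlewood functions from \cite{HLR}. We know of no other
proof in the literature. None of these steps occurs below. What we keep from
\cite{HRV} and \cite{ShuU} is the outer frame: the Frobenius formula, and the passage
to finite fields through the theorems of Lang, Seshadri and Katz.

Several ingredients of the replacement are known. Shu remarks in \cite[\S4.2]{ShuU}
that a generic tuple contains a regular class. That such a class confines the Frobenius
formula to the principal series is used, for connected groups, in \cite{KNP}; see also
\cite{KNWG}. The construction of characters in Section~\ref{Sec-Char} goes back to
Steinberg \cite{St} and Green \cite{Gr}, in the form given by Zelevinsky \cite{Ze}.
Their values are special cases of Green's formulas (see \cite[Chapter IV]{Mac} and
\cite{HLR}), and we prove what we need directly. Sums over the real characters of
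$\GL_n(q)$ are written as products in \cite{FV} and \cite{LRV}. The selection of
exponents by multiplicative relations among the eigenvalues also governs Scognamiglio's
formula for non-generic $\GL_n$-character stacks \cite{Sc}. The step that we have not
seen elsewhere is Lemma~\ref{Lem-key}, which produces the denominator $\Omega_{\ast}$
from a symmetry.

\subsection*{Organisation of the Article}
The count has three steps.
\begin{itemize}
\item[(1)] The Frobenius formula turns it into a sum over $\sigma$-stable characters
(Section~\ref{Sec-Pre}).
\item[(2)] The characters that contribute are indexed by families of partitions, one
partition for each character of $\Fq^{\ast}$, and their values factorise accordingly
(Section~\ref{Sec-Char}).
\item[(3)] The two real characters of $\Fq^{\ast}$ each give a factor
$\Omega_{\bullet}$. The others together give $1/\Omega_{\ast}$ (Section~\ref{Sec-Lem}).
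\end{itemize}
Section~\ref{Sec-Var} relates the complex variety to finite fields, and
Section~\ref{Sec-E} puts the steps together.

\section{Preliminaries}\label{Sec-Pre}

\subsection{General Notations}
The coefficient of a monomial $\X^{\alpha}$ in a series $f$ is written
$[\X^{\alpha}]f$. We put $(q)_m=\prod_{i=1}^m(1-q^i)$, and
$(q)_{\alpha}=\prod_r(q)_{\alpha_r}$ for a sequence $\alpha$ of non-negative integers.
Thus
\begin{equation}\label{eq-order}
|\GL_m(q)|=(-1)^mq^{m(m-1)/2}(q)_m.
\end{equation}

\subsection{Orbits over a Finite Field}
The following consequence of Lang's theorem is standard.

\begin{Lem}\label{Lem-Lang}
Let a connected linear algebraic group $G$ act with finite stabilisers on a variety
$X$, all defined over $\Fq$ with Frobenius $F$. Then the number of $F$-stable orbits in
$X(\bar{\mathbb{F}}_q)$ is $|X^F|/|G^F|$.
\end{Lem}

\begin{proof}
Let $Gx$ be an $F$-stable orbit and $s$ the order of the stabiliser of $x$. The set
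$U=\{u\in G\mid uF(x)=x\}$ has $s$ elements, and $hx$ is $F$-fixed if and only if
$h^{-1}F(h)\in U$. By Lang's theorem the map $h\mapsto h^{-1}F(h)$ is onto $G$, and its
fibres are cosets of $G^F$. So there are $s|G^F|$ such $h$, and they give $|G^F|$
points $hx$. An orbit that is not $F$-stable has no $F$-fixed point.
\end{proof}

\subsection{Frobenius Formula}
We recall the formula \cite[Proposition 2.3.1]{ShuU} together with its proof.

\begin{Prop}\label{Prop-Frob}
Let $G$ be a finite group with an automorphism $\sigma$ and conjugacy classes
$C_1,\dots,C_k$. The number of solutions of \eqref{eq-rel} in $G^{2g}\times\prod_jC_j$
is
\[
|G|\sum_{\substack{\chi\in\Irr(G)\\ \chi\circ\sigma=\chi}}
\Big(\frac{|G|}{\chi(1)}\Big)^{2g-2}\prod_{j=1}^k\frac{|C_j|\chi(C_j)}{\chi(1)}.
\]
\end{Prop}

\begin{proof}
Let the group algebra act on the irreducible representation with character $\chi$. By
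Schur's lemma, $\sum_{X\in C_j}X$ acts by the scalar $|C_j|\chi(C_j)/\chi(1)$, and
$\sum_AA\sigma(B)A^{-1}$ acts by $|G|\chi(\sigma(B))/\chi(1)$. Hence
$\sum_{A,B}A\sigma(B)A^{-1}B^{-1}$ acts as the central element
$\frac{|G|}{\chi(1)}\sum_B\chi(\sigma(B))B^{-1}$. By orthogonality, this acts by
$(|G|/\chi(1))^2$ if $\chi\circ\sigma=\chi$, and by $0$ otherwise. Taking the identity
for $\sigma$ gives the action of $\sum_{A,B}[A,B]$. Now multiply these sums as in
\eqref{eq-rel}, and use the fact that the coefficient of $1$ in an element $c$ of the
group algebra is $|G|^{-1}\sum_{\chi}\chi(1)\chi(c)$.
\end{proof}

\subsection{Symmetric Functions}
Let $S_{\lambda}(\Z)=s_{\lambda}[\Z/(1-q)]$ be the image of the Schur function
$s_{\lambda}$ under the ring homomorphism $p_r\mapsto p_r/(1-q^r)$. We may evaluate it
at finitely many arguments by setting the remaining variables to $0$. With
$n(\lambda)=\sum_b\leg(b)$, the hook formula \cite[I.3, Example 2]{Mac} reads
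\begin{equation}\label{eq-hook}
S_{\lambda}(1)=q^{n(\lambda)}\prod_{b\in\lambda}(1-q^{\hk(b)})^{-1}.
\end{equation}
The series $\sum_mS_{(m)}=\exp\sum_{r\ge1}p_r/(r(1-q^r))$ is a product of one factor
for each variable, and $S_{(m)}(1)=1/(q)_m$. Therefore
\begin{equation}\label{eq-row}
S_{(m)}(\Z)=\sum_{|\alpha|=m}\frac{\Z^{\alpha}}{(q)_{\alpha}}.
\end{equation}
The quantities in \eqref{eq-Omega} are given by
\begin{equation}\label{eq-spec}
N_{\lambda}(q,q^{-1})=q^{-|\lambda|}S_{\lambda}(1)^{-2},\qquad
H_{\lambda}(\Z;q,q^{-1})=S_{\lambda}(\Z)/S_{\lambda}(1).
\end{equation}
Indeed, a box $b$ contributes $q^{-2\leg(b)-1}(1-q^{\hk(b)})^2$ to
$N_{\lambda}(q,q^{-1})$. For the second identity, recall that
$H_{\lambda}(\Z;q,t)=t^{n(\lambda)}J_{\lambda}[\Z/(1-t^{-1});q,t^{-1}]$ by definition,
and that Macdonald's integral form satisfies
$J_{\lambda}(\Z;q,q)=s_{\lambda}(\Z)\prod_b(1-q^{\hk(b)})$ \cite[VI.8]{Mac}. The
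coefficients in these identities have poles only at $0$ and at roots of unity, so $q$
may be specialised to a prime power.

\section{Principal Series Characters of $\GL_n(q)$}\label{Sec-Char}

In this section $q$ is a prime power and $\Gamma=\Irr(\Fq^{\ast})$. We construct a
family of virtual characters, evaluate them on diagonal matrices, and then show that
they are irreducible.

\subsection{Parabolic Induction}
Let $\cR_m$ be the space of complex class functions on $\GL_m(q)$ with its usual inner
product, and let $\cR$ be the orthogonal sum $\bigoplus_{m\ge0}\cR_m$. For $f\in\cR_m$
and $f'\in\cR_{m'}$, parabolic induction is given by
\[
(f\star f')(h)=\sum_Wf(h|_W)\,f'(h|_{V/W}),
\]
where $W$ runs over the $h$-stable subspaces of $V=\Fq^{m+m'}$ of dimension $m$. This
product is associative, an iterated product being a sum over stable flags. It is
commutative, as one sees from $W\mapsto W^{\perp}$, because $h$ is conjugate to
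$h^{\T}$.

For $\theta\in\Gamma$, write $[\theta]_m=\theta\circ\det\in\cR_m$. Let
$\Lambda=\mathbb{Z}[h_1,h_2,\dots]$ be the ring of symmetric functions, and let
\[
\Phi:\Lambda^{\otimes\Gamma}\longrightarrow\cR
\]
be the ring homomorphism that sends $h_m$, in the factor indexed by $\theta$, to
$[\theta]_m$. For a map $\bla:\Gamma\to\cP$ of size
$|\bla|:=\sum_{\theta}|\bla(\theta)|=n$, put
\[
\chi_{\bla}:=\Phi\Big(\bigotimes_{\theta\in\Gamma}s_{\bla(\theta)}\Big).
\]
This is an integral combination of induced characters of $\GL_n(q)$.

\subsection{Values on Diagonal Matrices}
Fix distinct elements $a_1,\dots,a_l$ of $\Fq^{\ast}$ and variables
$\X=(x_1,\dots,x_l)$. For $\theta\in\Gamma$, write
\[
\theta\X=(\theta(a_1)x_1,\dots,\theta(a_l)x_l).
\]
For $\alpha\in\mathbb{Z}_{\ge0}^l$, let $t_{\alpha}$ be a diagonal matrix of size
$|\alpha|$ in which $a_r$ occurs $\alpha_r$ times.

\begin{Prop}\label{Prop-val}
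Let $|\bla|=|\mu|=n$ and let $C\subset\GL_n(q)$ be the class of $t_{\mu}$. Put
$\dim C=n^2-\sum_r\mu_r^2$. Then $\chi_{\bla}(1)>0$, and
\begin{align}
\Big(\frac{|\GL_n(q)|}{\chi_{\bla}(1)}\Big)^2
&=q^{n^2}\prod_{\theta\in\Gamma}N_{\bla(\theta)}(q,q^{-1}),\label{eq-deg}\\
\frac{|C|\chi_{\bla}(C)}{\chi_{\bla}(1)}
&=q^{\frac12\dim C}\,[\X^{\mu}]\prod_{\theta\in\Gamma}
H_{\bla(\theta)}(\theta\X;q,q^{-1}).\label{eq-val}
\end{align}
\end{Prop}

\begin{proof}
Define a linear map $\Psi:\cR\to\mathbb{C}[\X]$ by
\[
\Psi(f)=\sum_{|\alpha|=m}f(t_{\alpha})\frac{\X^{\alpha}}{(q)_{\alpha}}
\qquad(f\in\cR_m).
\]
A $t_{\alpha}$-stable subspace is a choice of one subspace in each eigenspace. So if
$\alpha=\beta+\gamma$, there are $(q)_{\alpha}/((q)_{\beta}(q)_{\gamma})$ stable
subspaces on which $t_{\alpha}$ acts as $t_{\beta}$, and it acts on each quotient as
$t_{\gamma}$. This says that $\Psi$ is a ring homomorphism. By \eqref{eq-row},
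$\Psi([\theta]_m)=S_{(m)}(\theta\X)$. Since the $h_m$ generate $\Lambda$, it follows
that $\Psi(\chi_{\bla})=\prod_{\theta}S_{\bla(\theta)}(\theta\X)$. Hence
\[
\chi_{\bla}(C)=(q)_{\mu}\,[\X^{\mu}]\prod_{\theta}S_{\bla(\theta)}(\theta\X),\qquad
\chi_{\bla}(1)=(q)_n\prod_{\theta}S_{\bla(\theta)}(1),
\]
where the second formula is the case $l=1$, $a_1=1$ of the first. By \eqref{eq-hook},
both $(q)_n$ and $\prod_{\theta}S_{\bla(\theta)}(1)$ have sign $(-1)^n$, so
$\chi_{\bla}(1)>0$. By \eqref{eq-order}, $|C|=q^{\frac12\dim C}(q)_n/(q)_{\mu}$. Now
\eqref{eq-deg} and \eqref{eq-val} follow from \eqref{eq-order} and \eqref{eq-spec}.
\end{proof}

\subsection{Irreducibility and $\sigma$-Stability}

\begin{Prop}\label{Prop-irr}\leavevmode
\begin{itemize}
\item[(i)] The $\chi_{\bla}$ with $|\bla|=n$ are distinct irreducible characters of
$\GL_n(q)$.
\item[(ii)] Every other irreducible character vanishes on the diagonal matrices with
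distinct eigenvalues.
\item[(iii)] We have $\chi_{\bla}\circ\sigma=\chi_{\bla}$ if and only if
$\bla(\theta)=\bla(\theta^{-1})$ for all $\theta$.
\end{itemize}
\end{Prop}

\begin{proof}
(i). We show that $\Phi$ is an isometry for the Hall inner product. The character
$f=[\theta_1]_{m_1}\star\dots\star[\theta_r]_{m_r}$ is induced from a linear character
of the stabiliser of a flag $(V_i)$ with $\dim V_i/V_{i-1}=m_i$. Let $f'$ be a second
such character of the same group, with data $\theta'_j$, $m'_j$ and $(V'_j)$. The
orbits on pairs of flags are classified by the dimensions $c_{ij}$ of the spaces
\[
V_{ij}=(V_i\cap V'_j)/(V_{i-1}\cap V'_j+V_i\cap V'_{j-1}),
\]
and $(c_{ij})$ can be any matrix of non-negative integers with row sums $m_i$ and
column sums $m'_j$. The stabiliser of a pair maps onto $\prod_{i,j}\GL(V_{ij})$. On it,
the two linear characters are $\prod_{i,j}\theta_i\circ\det_{V_{ij}}$ and
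$\prod_{i,j}\theta'_j\circ\det_{V_{ij}}$. By Mackey's formula, $\langle f,f'\rangle$ is
the number of orbits for which they agree. So it is the number of matrices $(c_{ij})$
such that $c_{ij}=0$ whenever $\theta_i\ne\theta'_j$.

The corresponding inner product in $\Lambda^{\otimes\Gamma}$ is the same number, since
$\langle h_{\nu},h_{\nu'}\rangle$ counts the matrices of non-negative integers with row
sums $\nu$ and column sums $\nu'$ \cite[I.6]{Mac}. Thus $\Phi$ is an isometry, and the
$\chi_{\bla}$ are orthonormal virtual characters. Their degrees are positive by
Proposition~\ref{Prop-val}, so they are irreducible characters.

(ii). Let $\delta_a\in\cR_1$ be the characteristic function of $a\in\Fq^{\ast}$. Then
$(\delta_{a_1}\star\dots\star\delta_{a_n})(h)$ counts the complete $h$-stable flags
with successive eigenvalues $a_1,\dots,a_n$. If the $a_i$ are distinct, this is the
characteristic function of the class of $\diag(a_1,\dots,a_n)$. Each $\delta_a$ is a
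linear combination of the $[\theta]_1$, so this function lies in the span of the image
of $\Phi$, which is the span of the $\chi_{\bla}$. It is therefore orthogonal to every
other irreducible character.

(iii). As $\sigma(h)$ is conjugate to $h^{-1}$, we have $\chi\circ\sigma=\bar{\chi}$
for any character $\chi$. Complex conjugation respects $\star$ and sends $[\theta]_m$
to $[\theta^{-1}]_m$. So $\bar{\chi}_{\bla}$ is the character indexed by
$\theta\mapsto\bla(\theta^{-1})$, and (i) concludes the proof.
\end{proof}

\section{$\GL_n\langle\sigma\rangle$-Character Varieties}\label{Sec-Var}

In this section we reduce the count of points of $\Ch_{\cC}$ to the count of solutions
of \eqref{eq-rel}. The results are known (see \cite{ShuN} and \cite[\S4]{ShuU}); the
proofs are included to keep the argument complete.

\subsection{Generic Conjugacy Classes}

\begin{Lem}\label{Lem-gen}
Let $\cC$ be a generic tuple over an algebraically closed field of characteristic
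different from $2$. Then:
\begin{itemize}
\item[(i)] some $C_j$ has $n$ distinct eigenvalues;
\item[(ii)] $\GL_n$ acts on $\Rep_{\cC}$ with finite stabilisers and closed orbits.
\end{itemize}
\end{Lem}

\begin{proof}
(i). Otherwise, choosing a repeated eigenvalue of each $C_j$ gives an $\alpha$ of rank
$1$ with $2\alpha\le\bmu$, and \eqref{eq-gen} fails for $\beta=\alpha$.

(ii). Let $\xi$ lie in the Lie algebra of the stabiliser of a point. Then
$\xi A_1+A_1\xi^{\T}=0$, and $\xi$ commutes with all the other matrices of the point.
By (i), $\xi$ is diagonalisable. Suppose that it has an eigenvalue $c\ne0$, and put
$V_{\pm}=\ker(\xi\mp c)$.

Consider the non-degenerate form $(u,v)=u^{\T}A_1^{-1}v$ and the matrix
$B'=A_1B_1^{\T}A_1^{-1}$. We have
\[
(\xi u,v)+(u,\xi v)=0,\qquad(B_1u,v)=(u,B'v),\qquad
B_1B'=\prod_{i=2}^g[A_i,B_i]\prod_{j=1}^kX_j,
\]
the last identity being \eqref{eq-rel}. By the first identity, the form restricts to
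perfect pairings on $V_+\times V_-$ and on $V_-\times V_+$. In particular
$\dim V_+=\dim V_-\ge1$. By the third, $B'$ commutes with $\xi$. The second then gives
$\det(B'|_{V_{\pm}})=\det(B_1|_{V_{\mp}})$. Taking determinants in the third identity,
we find
\[
\prod_j\det(X_j|_{V_+})=\det(B_1|_{V_+})\det(B_1|_{V_-})=\prod_j\det(X_j|_{V_-}).
\]
Since $V_+\cap V_-=0$, this contradicts \eqref{eq-gen}. Hence $\xi=0$ and the
stabilisers are finite. All orbits then have the same dimension, so they are closed.
\end{proof}

\subsection{The $R$-Model}
Let $\cC$ be generic over $\mathbb{C}$. Let $R\subset\mathbb{C}$ be the ring generated
by $1/2$, a square root of each $a_{j,r}$, and the inverses of the elements $a_{j,r}$,
$a_{j,r}-a_{j,s}$ (for $r\ne s$) and $a^{\alpha}-a^{\beta}$ (for $\alpha$, $\beta$ as
in \eqref{eq-gen}). It is finitely generated. Equation \eqref{eq-rel} and the equations
\[
\prod_r(X_j-a_{j,r})=0,\qquad\det(t-X_j)=\prod_r(t-a_{j,r})^{\mu_{j,r}}
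\]
define a closed subscheme $\sRep_{\cC}=\Spec\mathcal{A}$ of $\GL_n^{2g+k}$ over $R$.
Put $\sCh_{\cC}=\Spec\mathcal{A}^{\GL_n}$.

Let $\phi:R\to\Fq$ be a homomorphism. Then $q$ is odd, the $\phi(a_{j,r})$ are squares
in $\Fq^{\ast}$, and they are the eigenvalues of a generic tuple $\cC^{\phi}$ with the
same multiplicities $\bmu$. We denote the base changes along $\phi$ by
$\Rep_{\cC}^{\phi}$ and $\Ch_{\cC}^{\phi}$. The points of $\Rep^{\phi}_{\cC}$ are the
solutions of \eqref{eq-rel} for $\cC^{\phi}$.

We use two general theorems.
\begin{itemize}
\item \emph{Seshadri} \cite[Lemma 2, Theorems 2 and 3]{Ses}. Let a reductive group
scheme $G$ over a finitely generated ring $R$ act linearly on an affine space, and let
$X=\Spec\mathcal{A}$ be a stable closed subscheme. Then $Y=\Spec\mathcal{A}^G$ is of
finite type over $R$, and its formation commutes with flat base change. For every
algebraically closed field $L$ over $R$, the map $X(L)\to Y(L)$ is onto, and it
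identifies two points exactly when their orbit closures meet.
\item \emph{Katz} \cite[Appendix, Theorem 6.1.2]{HRV}. Let $Y$ be a separated scheme of
finite type over a finitely generated ring $R\subset\mathbb{C}$. If a polynomial $P$
satisfies $|Y^{\phi}(\Fq)|=P(q)$ for every homomorphism $\phi$ from $R$ to a finite
field $\Fq$, then the E-polynomial of $Y_{\mathbb{C}}$ is $P(xy)$.
\end{itemize}

\begin{Prop}\label{Prop-model}
The scheme $\sCh_{\cC}$ is of finite type over $R$, and the variety underlying its
complex fibre is $\Ch_{\cC}$. For every $\phi:R\to\Fq$,
\[
|\Ch_{\cC}^{\phi}(\Fq)|=|\Rep_{\cC}^{\phi}(\Fq)|/|\GL_n(q)|.
\]
\end{Prop}

\begin{proof}
The action is linear in the entries of the matrices and of their inverses, so
Seshadri's theorem applies. This gives the first assertion, as $\mathbb{C}$ is flat
over $R$. By Lemma~\ref{Lem-gen}~(ii), it also identifies
$\Ch_{\cC}^{\phi}(\bar{\mathbb{F}}_q)$ with the set of orbits in
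$\Rep_{\cC}^{\phi}(\bar{\mathbb{F}}_q)$, compatibly with the Frobenius. Now apply
Lemma~\ref{Lem-Lang}.
\end{proof}

\section{One Lemma}\label{Sec-Lem}

In this section $q$ is odd, and $\cC$ is a generic tuple whose eigenvalues $a_{j,r}$
are squares in $\Fq^{\ast}$.

\subsection{Some Notations}
Take one variable $x_{j,r}$ for each eigenvalue. Put
$\X_j=(x_{j,1},\dots,x_{j,l_j})$ and $\X=(\X_1,\dots,\X_k)$, and substitute $\X_j$ for
$\Z_j$ in \eqref{eq-Omega}. Then $\Omega_{\varnothing}=1$, and $\Omega_{\lambda}(\X)$
is a linear combination of monomials $\X^{\alpha}$ with $\alpha$ of rank $|\lambda|$.
With a second copy $\Y$ of the variables, define
\[
K(\X,\Y):=\sum_{\lambda\in\cP}\Omega_{\lambda}(\X)\Omega_{\lambda}(\Y),
\quad\text{so that}\quad K(\X,\Y)=K(\Y,\X),\quad K(\X,\X)=\Omega_{\ast}(\X).
\]
Let $I\subset\mathbb{C}[[\X]]$ be the ideal generated by the monomials $\X^{\alpha}$
with $\alpha\not\le\bmu$. The functional $[\X^{\bmu}]$ vanishes on $I$.

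As before, $\theta\X=(\theta(a_{j,r})x_{j,r})_{j,r}$ for $\theta\in\Gamma$. Let
$\eta\in\Gamma$ be the character of order $2$. Since the eigenvalues are squares,
$\eta\X=\X$. Choose $\Theta\subset\Gamma$ such that
\[
\Gamma=\{1,\eta\}\sqcup\Theta\sqcup\Theta^{-1}.
\]

\subsection{Product over Linear Characters}

\begin{Lem}\label{Lem-key}
The series $D(\X):=\prod_{\theta\in\Theta}K(\theta\X,\theta^{-1}\X)$ is congruent to
$1/\Omega_{\ast}(\X)$ modulo $I$.
\end{Lem}

\begin{proof}
Consider the product over the whole group,
\[
Q(\X,\Y)=\prod_{\theta\in\Gamma}K(\theta\X,\theta^{-1}\Y).
\]
Its constant term is $1$. Let $\X^{\alpha}\Y^{\beta}$ be any other monomial occurring
in it. Then $\alpha$ and $\beta$ have the same rank $M\ge1$. For $\psi\in\Gamma$, the
substitution $(\X,\Y)\mapsto(\psi\X,\psi^{-1}\Y)$ permutes the factors of $Q$, so it
fixes $Q$. It multiplies our monomial by $\psi(a^{\alpha}/a^{\beta})$. As $\psi$ is
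arbitrary, $a^{\alpha}=a^{\beta}$, and \eqref{eq-gen} forces
$\alpha+\beta\not\le\bmu$. Therefore
\[
Q(\X,\X)\equiv1\pmod I.
\]
On the other hand, the factors of $Q(\X,\X)$ indexed by $1$ and $\eta$ both equal
$\Omega_{\ast}(\X)$, and those indexed by $\theta$ and $\theta^{-1}$ are equal to each
other. So $Q(\X,\X)=(\Omega_{\ast}D)^2$, and
$(\Omega_{\ast}D-1)(\Omega_{\ast}D+1)\in I$. The second factor has constant term $2$,
so it is a unit, and $\Omega_{\ast}D\equiv1\pmod I$.
\end{proof}

\section{Computation of E-Polynomials}\label{Sec-E}

\subsection{The Number of Points}

\begin{Thm}\label{Thm-count}
Let $q$ be odd, and let $\cC$ be a generic tuple of semi-simple classes of $\GL_n(q)$
whose eigenvalues are squares in $\Fq^{\ast}$. Then
\[
\frac{|\Rep_{\cC}(\Fq)|}{|\GL_n(q)|}
=q^{d/2}\Big\langle\frac{\Omega_{\bullet}^2}{\Omega_{\ast}},
\prod_{j=1}^kh_{\mu_j}(\Z_j)\Big\rangle.
\]
\end{Thm}

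\begin{proof}
Apply Proposition~\ref{Prop-Frob}. By Lemma~\ref{Lem-gen}~(i) and
Proposition~\ref{Prop-irr}, the sum may be restricted to the $\chi_{\bla}$ with
$|\bla|=n$ and $\bla(\theta)=\bla(\theta^{-1})$ for all $\theta$. Substituting
\eqref{eq-deg} and \eqref{eq-val}, we get
\[
\frac{|\Rep_{\cC}(\Fq)|}{|\GL_n(q)|}
=q^{d/2}\,[\X^{\bmu}]\sum_{\bla}\prod_{\theta\in\Gamma}\Omega_{\bla(\theta)}(\theta\X).
\]
The condition $|\bla|=n$ can be dropped, because the term indexed by $\bla$ only
involves exponents of rank $|\bla|$. The partitions $\bla(1)$, $\bla(\eta)$ and
$\bla(\theta)$, for $\theta\in\Theta$, then vary independently. So the sum equals
\[
\Omega_{\bullet}(\X)\,\Omega_{\bullet}(\eta\X)
\prod_{\theta\in\Theta}K(\theta\X,\theta^{-1}\X)
=\Omega_{\bullet}(\X)^2D(\X)
\equiv\frac{\Omega_{\bullet}(\X)^2}{\Omega_{\ast}(\X)}\pmod I,
\]
by Lemma~\ref{Lem-key}. Finally, taking the coefficient of $\X^{\bmu}$ is the same as
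pairing with $\prod_jh_{\mu_j}$, since the complete and the monomial symmetric
functions are dual bases.
\end{proof}

\subsection{The Formula for E-Polynomials}

\begin{proof}[Proof of Theorem~\ref{Thm-main}]
Put $P(q)=q^{d/2}\mathbb{H}_{\bmu}(\sqrt q,1/\sqrt q)$, which lies in $\mathbb{Q}(q)$
by \eqref{eq-Omega}. Proposition~\ref{Prop-model} and Theorem~\ref{Thm-count} give
$|\Ch_{\cC}^{\phi}(\Fq)|=P(q)$ for every $\phi:R\to\Fq$. The ring $R$ maps to some
finite field, and hence to all its extensions. So $P$ takes integer values at
infinitely many integers, and a rational function with this property is a polynomial.
Katz's theorem now applies to $\sCh_{\cC}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor-dual}]
Let $\lambda'$ be the transpose of $\lambda$. We have
$N_{\lambda'}(w,z)=N_{\lambda}(z,w)$, and the Macdonald polynomials satisfy
$H_{\lambda'}(\Z;w,z)=H_{\lambda}(\Z;z,w)$. So $q\mapsto q^{-1}$ exchanges
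$\Omega_{\lambda}$ and $\Omega_{\lambda'}$. It therefore fixes $\Omega_{\bullet}$ and
$\Omega_{\ast}$, which proves the symmetry.

The variety $\Rep_{\cC}$ is not empty: take the $X_j$ and $B_1$ diagonal with
$B_1^2=\prod_jX_j$, and the other matrices equal to $1$. It is cut out of
$\GL_n^{2g}\times\prod_jC_j$ by $n^2$ equations, so it has dimension at least $d+n^2$.
By Lemma~\ref{Lem-gen}~(ii), $\dim\Ch_{\cC}\ge d$. But $\dim\Ch_{\cC}$ is the degree of
the polynomial $E(\Ch_{\cC};q)$, which is at most $d$ by the symmetry.
\end{proof}

\end{document}
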